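\documentclass[11pt,a4paper]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{thma}{Theorem}
\renewcommand{\thethma}{\Alph{thma}}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\A}{\mathcal{A}}

\begin{document}

\title{Analytic content in every $L^{p}$ norm:\\ the isoperimetric inequality and its sharp stability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper shows that every open set of finite volume in $\R^{N}$ carries a solution of $\Delta u=N$ whose gradient is dominated, in distribution, by the position vector on the ball of equal volume. This strengthens the isoperimetric inequality for analytic content due to Gardiner, Ghergu and Sj\"{o}din, and proves their conjecture on Bergman $p$-analytic content for all $p$. The resulting inequalities are shown to be stable, with the optimal exponent and a constant independent of $p$. The proof applies the Alexandrov--Bakelman--Pucci method to an extremal Lipschitz subsolution.
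\end{abstract}

\section{Introduction}

\footnotetext{\noindent 2020 \textit{Mathematics Subject Classification} 31B05, 35J05, 49Q10.\par
\noindent \textit{Keywords:} analytic content, harmonic vector fields, isoperimetric inequality, rearrangement, stability}
Let $\Omega$ be a smoothly bounded domain in $\R^{N}$ ($N\geq 2$). We write $m$ for Lebesgue measure and $B(x,r)$ for the open ball of centre $x$ and radius $r$, and put $B(r)=B(0,r)$ and $B=B(1)$. The number $r_{\Omega}$ is defined by $m(B(r_{\Omega}))=m(\Omega)$. A vector field $f\in C^{1}(\Omega)$ is called \textit{harmonic} if $\mathrm{div}f=0$ and $\mathrm{curl}f=0$. The \textit{analytic content} $\lambda(\Omega)$ is the uniform distance from the field $x$ to the harmonic vector fields that are continuous on $\overline{\Omega}$. Since $x-\nabla u$ is harmonic whenever $\Delta u=N$, it is at most
\[
\lambda_{1}(\Omega)=\inf\{\Vert\nabla u\Vert_{L^{\infty}(\Omega)}:u\in C^{1}(\overline{\Omega}),\ \Delta u=N\text{ on }\Omega\}.
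\]
In the plane, the bounds for $\lambda(\Omega)$ below go back to Alexander \cite{Al} and Khavinson \cite{Kh}. In higher dimensions, Gustafsson and Khavinson \cite{GK} proved the lower bound and conjectured the upper one, which was then established by Gardiner, Ghergu and Sj\"{o}din \cite{GGS1}.

\begin{thma}\label{A}
If $P$ is the surface area of $\partial\Omega$, then
\[
\frac{Nm(\Omega)}{P}\leq\lambda(\Omega)\leq\lambda_{1}(\Omega)\leq r_{\Omega},
\]
and $\lambda_{1}(\Omega)=r_{\Omega}$ only for balls.
\end{thma}

For $1\leq p<\infty$, the \textit{Bergman $p$-analytic content} $\lambda_{A_{p}}(\Omega)$ is the distance in $L^{p}(\Omega)$ from $x$ to the harmonic vector fields. It was introduced in the plane by Guadarrama and Khavinson \cite{GuK}. The following result of \cite{GGS2} rests on Talenti's estimate \cite{Ta} for the gradient of the torsion function, which is limited to $p\leq 2$.

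\begin{thma}\label{B}
If $1\leq p\leq 2$, then
\begin{equation}\label{conj}
\lambda_{A_{p}}(\Omega)\leq\Vert x\Vert_{L^{p}(B(r_{\Omega}))}=\left(\frac{N\,m(B)}{N+p}\right)^{1/p}r_{\Omega}^{1+N/p},
\end{equation}
with equality precisely when $\Omega$ is a ball.
\end{thma}

It was conjectured in \cite{GGS2} that (\ref{conj}) holds for every $p<\infty$. For $p>2$ that paper gives only the weaker bound $m(\Omega)^{1/p}r_{\Omega}$, which comes from Theorem \ref{A}. We will prove the conjecture by finding a single function that serves for all $p$. No regularity, connectedness or boundedness of $\Omega$ is required.

\begin{theorem}\label{main}
Let $\Omega\subset\R^{N}$ be a nonempty open set of finite volume. Then there exists $u\in C^{1}(\R^{N})$ such that $\Delta u=N$ on $\Omega$ and
\begin{equation}\label{dist}
m(\{x\in\Omega:|\nabla u(x)|>t\})\leq m(\{x\in B(r_{\Omega}):|x|>t\})\qquad(t\geq 0).
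\end{equation}
\end{theorem}

The inequality $\lambda_{1}(\Omega)\leq r_{\Omega}$ is the single case $t=r_{\Omega}$ of (\ref{dist}). Our second result measures the loss when $\Omega$ is not a ball, in terms of the \textit{Fraenkel asymmetry}
\[
\A(\Omega)=\inf_{a\in\R^{N}}\frac{m(\Omega\,\triangle\,B(a,r_{\Omega}))}{m(\Omega)}.
\]

\begin{theorem}\label{stab}
There is a constant $b_{N}>0$, depending only on $N$, such that the function $u$ in Theorem \ref{main} can be chosen to satisfy also
\begin{equation}\label{stabineq}
\Vert\nabla u\Vert_{L^{p}(\Omega)}\leq\left(1-b_{N}\A(\Omega)^{2}\right)\Vert x\Vert_{L^{p}(B(r_{\Omega}))}\qquad(1\leq p\leq\infty).
\end{equation}
\end{theorem}

Using $x-\nabla u$ as the approximating field, we obtain the following.

\begin{corollary}\label{cor}
If $\Omega$ is a smoothly bounded domain in $\R^{N}$, then
\[
\lambda(\Omega)\leq\lambda_{1}(\Omega)\leq\left(1-b_{N}\A(\Omega)^{2}\right)r_{\Omega}
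\]
and
\[
\lambda_{A_{p}}(\Omega)\leq\left(1-b_{N}\A(\Omega)^{2}\right)\left(\frac{N\,m(B)}{N+p}\right)^{1/p}r_{\Omega}^{1+N/p}\qquad(1\leq p<\infty).
\]
In particular, (\ref{conj}) holds for all $p\in[1,\infty)$, with equality precisely when $\Omega$ is a ball.
\end{corollary}

We will see in Section \ref{sharp} that the exponent $2$ cannot be lowered for any $N$ or $p$. Together with the lower bound in Theorem \ref{A}, the corollary contains the sharp quantitative isoperimetric inequality of Fusco, Maggi and Pratelli \cite{FMP}. When $p=2$ it is equivalent, by Theorem 1 of \cite{GGS2}, to the sharp quantitative St Venant inequality of Brasco, De Philippis and Velichkov \cite{BDV}; see also \cite{FZ} for other exponents, and \cite{GMR} for a proof with a computable constant. We make no claim to those results, and do not use them.

The proof of Theorem \ref{A} in \cite{GGS1} starts from an optimal transport potential, and corrects its Laplacian by partial balayage without increasing its Lipschitz constant. We keep the idea of correcting a Lipschitz subsolution, but start from one whose Lipschitz constant is least possible. A maximal such subsolution solves an equation with a gradient constraint, of the kind studied by Hynd \cite{Hy}; the way we normalize it is borrowed from weak KAM theory \cite{FS}. We then apply the contact set argument that Cabr\'{e} \cite{Ca} used for the isoperimetric inequality. In Theorem \ref{stab}, the use of a quantitative arithmetic-geometric means inequality follows \cite{FiMP}, and that of the convex envelope follows \cite{CGPRS}. Those papers rely on control of the perimeter, which is not available here. Its place is taken by a local rigidity estimate and a square function argument on sawtooth regions, in the manner of \cite{DJK}.

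\section{Proof of Theorem \ref{main}}

\subsection{Tools for the proof}

The letter $C$ denotes a positive constant that depends only on $N$ and may vary from line to line. Matrices carry the Hilbert--Schmidt norm, $\chi_{A}$ is the characteristic function of $A$, and differential inequalities are understood in the sense of distributions. If $Q$ is a ball, then $kQ$ is the concentric ball with $k$ times the radius.

If $\Delta w$ is bounded, then $w$ lies in $C^{1,1/2}_{\mathrm{loc}}$ and in $W^{2,q}_{\mathrm{loc}}$ for all $q<\infty$, with the usual interior estimates \cite{GT}. Further, the mean value $M_{r}w(z)$ of $w$ over $\partial B(z,r)$ satisfies
\begin{equation}\label{green}
M_{r}w(z)-w(z)=\int G_{r}(y-z)\Delta w(y)\,dm(y),\qquad\int G_{r}\,dm=\frac{r^{2}}{2N},
\end{equation}
where $G_{r}$ is the Green function of $B(r)$ with pole $0$, extended by $0$.

From \cite{EG} we need the area formula, the fact that the derivatives of two Sobolev functions agree almost everywhere on the set where the functions agree, and Vitali's lemma: a family of balls with bounded radii has a countable disjoint subfamily whose fivefold dilates cover its union. We also use the following theorem of Bogovski\u{\i} (see Theorem III.3.1 of \cite{Ga}).

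\begin{thma}\label{bog}
If $Q$ is a ball and $f\in L^{2}(Q)$ has mean value $0$, then there is a vector field $X\in W_{0}^{1,2}(Q)$ such that $\mathrm{div}X=f$ and $\Vert DX\Vert_{L^{2}(Q)}\leq C\Vert f\Vert_{L^{2}(Q)}$.
\end{thma}

\begin{lemma}\label{amgm}
If $H$ is a positive semidefinite symmetric $N\times N$ matrix with trace $N$, then $|H-I|^{2}\leq 4N^{2}(1-\det H)$.
\end{lemma}

\noindent\textbf{Proof.} Each eigenvalue $h$ lies in $[0,N]$, so $\log h\leq h-1-(h-1)^{2}/(2N^{2})$. Summation gives $\det H\leq e^{-s}$, where $s=|H-I|^{2}/(2N^{2})\leq 1/2$. Finally, $e^{-s}\leq 1-s/2$. \qed

\subsection{An extremal subsolution}

Until further notice $\Omega$ is a nonempty bounded open set. Let $U$ be the Newtonian (or logarithmic) potential satisfying $\Delta U=N\chi_{\Omega}$. It is Lipschitz on $\R^{N}$. We define
\[
\F(t)=\{v:\R^{N}\to\R:\ v\text{ is }t\text{-Lipschitz and }\Delta v\geq N\chi_{\Omega}\}
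\]
and $c=\inf\{t:\F(t)\neq\emptyset\}$. The class $\F=\F(c)$ is nonempty by the Arzel\`{a}--Ascoli theorem, and $c>0$ because $\F$ contains no constants.

We call a function $v$ \textit{strict at} $x$ if $\Delta v\geq N\chi_{\Omega}+\varepsilon$ near $x$ for some $\varepsilon>0$. There is a point $x_{0}\in\overline{\Omega}$ at which no member of $\F$ is strict. For otherwise, by compactness, the average $v$ of finitely many members of $\F$ would satisfy $\Delta v\geq(N+\varepsilon)\chi_{\Omega}$ for some $\varepsilon>0$, and $Nv/(N+\varepsilon)$ would contradict the definition of $c$. We fix such a point and put
\[
u=\sup\{v\in\F:v(x_{0})=0\}.
\]
This function is $c$-Lipschitz and vanishes at $x_{0}$. Also, $u-U$ is a continuous supremum of subharmonic functions, so $u\in\F$.

\begin{lemma}\label{max}
Let $v$ be $c$-Lipschitz on $\R^{N}$, and suppose that $\Delta v\geq N\chi_{\Omega}$ on the set $W=\{v>u\}$. If $x_{0}\in W$, suppose also that $v$ is strict at $x_{0}$. Then $W=\emptyset$.
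\end{lemma}

\noindent\textbf{Proof.} Let $w=\max\{u,v\}$. Then $w-U$ is subharmonic on $W$. It satisfies the mean value inequality at every other point, since it majorizes $u-U$ and equals it there. Thus $w\in\F$. As $w$ cannot be strict at $x_{0}$, we have $x_{0}\notin W$. Hence $w(x_{0})=0$, and so $w\leq u$. \qed

\begin{proposition}\label{props}
The function $u$ has the following properties:\newline
(i) $N\chi_{\Omega}\leq\Delta u\leq N$, whence $u\in C^{1}(\R^{N})$ and $\Delta u=N$ on $\Omega$;\newline
(ii) $\Delta u=N\chi_{\Omega}$ on the open set $O=\{|\nabla u|<c\}$;\newline
(iii) $u(x)-c|x|$ is bounded below on $\R^{N}$;\newline
(iv) $\Omega\subset O$.
\end{proposition}

\noindent\textbf{Proof.} (i) Let $\varepsilon>0$ and let $k_{\varepsilon}$ be the Bessel kernel, that is, the exponentially decaying probability density which is the fundamental solution of $1-\varepsilon\Delta$. The function $v=k_{\varepsilon}\ast u-N\varepsilon$ is $c$-Lipschitz, and
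\[
\Delta v=\frac{k_{\varepsilon}\ast u-u}{\varepsilon}=N+\frac{v-u}{\varepsilon}.
\]
Thus $v$ is strict at every point of $\{v>u\}$, and Lemma \ref{max} shows that $v\leq u$. The same identity now gives $\Delta(k_{\varepsilon}\ast u)\leq N$, and we let $\varepsilon\to 0$.

(ii) Suppose that the bounded nonnegative function $f=\Delta u-N\chi_{\Omega}$ does not vanish almost everywhere on a ball $Q$, where $\overline{Q}\subset O$. Let $w\in C^{1}(\overline{Q})$ solve $-\Delta w=f-\varepsilon$ on $Q$ with boundary values $0$, where $\varepsilon>0$ is so small that $w>0$ at the centre of $Q$. We extend $w$ by $0$. For small $t\in(0,1)$ the function $v=u+tw$ is $c$-Lipschitz, and $\Delta v\geq N\chi_{\Omega}+t\varepsilon$ on $Q$. Since $\emptyset\neq\{v>u\}\subset Q$, this contradicts Lemma \ref{max}.

(iii) We apply Lemma \ref{max} to the convex function $v(x)=c|x|-b$, where $b$ is so large that $v\leq u$ on $\overline{\Omega}$.

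(iv) On $\Omega$ we have $\Delta|\nabla u|^{2}=2|D^{2}u|^{2}>0$, so $|\nabla u|$ cannot attain its upper bound $c$ there. \qed

\subsection{Proof of the inequality}\label{ineq}

Let $\phi$ be the greatest convex minorant of $u$. It is finite by Proposition \ref{props}(iii), and $c$-Lipschitz because $\phi(x)\leq u(0)+c|x|$. By (\ref{green}),
\[
M_{r}\phi-r^{2}/2\leq M_{r}u-r^{2}/2\leq u.
\]
The left hand side is convex, so it is at most $\phi$. Letting $r\to 0$, we obtain $\Delta\phi\leq N$. Hence
\begin{equation}\label{c11}
0\leq D^{2}\phi\leq NI,
\end{equation}
and $\nabla\phi$ is $N$-Lipschitz. On the set $\{u=\phi\}$ we have $\nabla u=\nabla\phi$ everywhere and $D^{2}u=D^{2}\phi$ almost everywhere. We define
\[
\Gamma=\{x\in\Omega:u(x)=\phi(x)\},\qquad J=\det D^{2}\phi,\qquad\mu=(\chi_{\Omega}-J)m.
\]

\begin{lemma}\label{jac}
Almost everywhere $0\leq J\leq\chi_{\Gamma}$, so $\mu$ is a positive measure on $\Omega$. Further,
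\begin{equation}\label{push}
\int_{\Gamma\cap\{\nabla\phi\in A\}}J\,dm=m(A)\qquad\text{for every Borel set }A\subset B(c).
\end{equation}
\end{lemma}

\noindent\textbf{Proof.} Let $y\in B(c)$. By Proposition \ref{props}(iii), the function $u(x)-y\cdot x$ attains a minimum on $\R^{N}$. A point of minimum lies in $\{u=\phi\}\cap O$ and is mapped to $y$ by $\nabla\phi$. The set $(\nabla\phi)^{-1}(y)$ is the subdifferential at $y$ of the Legendre transform of $\phi$, so it is a single point for almost every $y\in B(c)$.

Since $\nabla\phi$ takes its values in $\overline{B(c)}$, the area formula now shows that $\nabla\phi$ maps the measure $Jm$ to $m|_{B(c)}$, and that $J=0$ almost everywhere outside $\{u=\phi\}\cap O$. Almost everywhere on this last set, $\Delta\phi=N\chi_{\Omega}$ by Proposition \ref{props}(ii), and so $J\leq\chi_{\Omega}$ by the arithmetic-geometric means inequality. \qed

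\bigskip

Since $\nabla u=\nabla\phi$ on $\Gamma$, it follows that
\begin{equation}\label{exact}
m(\{x\in\Omega:|\nabla u|<t\})=m(B(t))+\mu(\{|\nabla u|<t\})\qquad(0\leq t\leq c).
\end{equation}
The choice $t=c$ shows that $c\leq r_{\Omega}$. Inequality (\ref{dist}) follows from (\ref{exact}) when $t\leq c$, and is trivial when $t>c$. This proves Theorem \ref{main} for bounded sets.

If $\Omega$ is unbounded, let $u_{k}$ be the function constructed for $\Omega_{k}=\Omega\cap B(k)$, adjusted so that $u_{k}(0)=0$. Since $|\nabla u_{k}|\leq r_{\Omega}$ and $0\leq\Delta u_{k}\leq N$, a subsequence converges in $C^{1}_{\mathrm{loc}}(\R^{N})$ to a function $u$. Then $\Delta u=N$ on $\Omega$, and (\ref{dist}) follows from Fatou's lemma.

\section{Proof of Theorem \ref{stab}}

Let $\Omega$ again be bounded. The heart of the matter is the following estimate for the measure
\[
\nu=(c-|\nabla u|)\mu.
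\]

\begin{proposition}\label{geo}
Suppose that $c=1$ and $\nu(\R^{N})\leq\varepsilon^{2}$, where $\varepsilon>0$. Then $m(B(a,1)\setminus\Omega)\leq C\varepsilon$ for some $a\in\R^{N}$.
\end{proposition}

Its proof occupies \S\S\ref{loc}--\ref{bdry}, where we may assume that $\varepsilon$ is smaller than any given constant depending only on $N$. We write
\[
d=1-|\nabla\phi|,\qquad\E=\chi_{\R^{N}\setminus\Gamma}+|D^{2}\phi-I|^{2}.
\]

\subsection{A local estimate}\label{loc}

There is a constant $L\geq N$, depending only on $N$, such that
\begin{equation}\label{L}
|\nabla u(x)-\nabla u(z)|\leq L|x-z|\qquad(z\in\Gamma,\ x\in\R^{N}).
\end{equation}
To see this, subtract from $u$ its tangent plane at $z$. The resulting function $w$ is nonnegative and subharmonic, and $M_{r}w(z)\leq r^{2}/2$ for all $r$ by (\ref{green}). Hence $w\leq Cr^{2}$ on $B(z,2r)$. The interior gradient estimate on $B(x,r)$, with $r=|x-z|$, now yields (\ref{L}).

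We fix the constants
\[
\kappa=\frac{1}{12L},\qquad\gamma=\frac{\kappa}{22},\qquad\eta=\frac{\gamma}{8}.
\]

\begin{lemma}\label{local}
Let $Q=B(x,\rho)$, where $0<\rho\leq\kappa d(x)$, and let $\theta=m(Q\cap\Gamma)/m(Q)$. Then
\[
\theta^{2}d(x)\int_{Q}\E\,dm\leq C\nu(4Q).
\]
\end{lemma}

\noindent\textbf{Proof.} We may assume that $Q$ contains a point $z$ of $\Gamma$. By (\ref{L}) and (\ref{c11}),
\[
|\nabla u(y)-\nabla\phi(x)|\leq 5L\rho+N\rho\leq d(x)/2\qquad(y\in 4Q).
\]
Thus $1-|\nabla u|\geq d(x)/2$ on $4Q$. In particular $4Q\subset O$, and it is enough to prove that $\theta^{2}\int_{Q}\E\,dm\leq C\mu(4Q)$.

The function $w=u-\phi$ is nonnegative and vanishes on $\Gamma$. By Proposition \ref{props}(ii),
\[
\Delta w=N\chi_{\Omega\setminus\Gamma}-(\Delta\phi)\chi_{\R^{N}\setminus\Gamma}\quad\text{almost everywhere on }4Q.
\]
Hence (\ref{green}) gives
\[
\int_{Q\setminus\Gamma}G_{3\rho}(y-z)\Delta\phi(y)\,dm(y)\leq N\int_{4Q\cap\Omega\setminus\Gamma}G_{3\rho}(y-z)\,dm(y)\qquad(z\in Q\cap\Gamma).
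\]
On the left we have $G_{3\rho}(y-z)\geq\rho^{2-N}/C$. We integrate over $z\in Q\cap\Gamma$, and recall that $\mu=m$ on $\Omega\setminus\Gamma$, to obtain
\[
\theta\int_{Q\setminus\Gamma}\Delta\phi\,dm\leq C\mu(4Q).
\]
Now let $R=D^{2}\phi-\chi_{\Gamma}I$. Outside $\Gamma$ we have $|R|^{2}\leq N\Delta\phi$ by (\ref{c11}), and on $\Gamma$ we have $|R|^{2}\leq 4N^{2}(1-J)$ by Lemma \ref{amgm}. Therefore
\begin{equation}\label{R}
\theta\int_{Q}|R|^{2}dm\leq C\mu(4Q).
\end{equation}

Given $i$, we choose $j\neq i$ and observe that, as distributions,
\[
\partial_{i}\chi_{\Gamma}=\partial_{i}(\partial_{jj}\phi-R_{jj})=\partial_{j}R_{ij}-\partial_{i}R_{jj}.
\]
If $X$ is given by Theorem \ref{bog} for $f=\chi_{\Gamma}-\theta$, it follows that
\[
\Vert f\Vert_{L^{2}(Q)}^{2}=\int_{Q}\chi_{\Gamma}\,\mathrm{div}X\,dm\leq C\Vert R\Vert_{L^{2}(Q)}\Vert f\Vert_{L^{2}(Q)}.
\]
Thus $\theta\,m(Q\setminus\Gamma)=\Vert f\Vert_{L^{2}(Q)}^{2}\leq C\int_{Q}|R|^{2}dm$. Since $\E\leq C(|R|^{2}+\chi_{\R^{N}\setminus\Gamma})$, the lemma follows from (\ref{R}). \qed

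\subsection{Locating the centre}

\begin{lemma}\label{centre}
There exists $a\in\R^{N}$ such that the field $V(x)=\nabla\phi(x)-(x-a)$ satisfies
\[
\int_{B(a,2/3)}(|V|^{2}+\E)\,dm\leq C\varepsilon^{2}\qquad\text{and}\qquad|V|\leq\eta/4\text{ on }\overline{B(a,2/3)}.
\]
\end{lemma}

\noindent\textbf{Proof.} Let $K=\{d\geq 1/8\}$, and let $\theta(x)$ be the proportion of $B(x,\kappa/8)$ occupied by $\Gamma$. The function $\theta$ is continuous. By Lemma \ref{local}, $\theta^{2}(1-\theta)\leq C\varepsilon^{2}$ on $K$, so $\theta$ omits the value $1/2$ there.

The set $\Gamma_{0}=\Gamma\cap\{|\nabla\phi|<1/20\}$ has measure at least $m(B(1/20))$, by Lemma \ref{jac}. Suppose that $\theta<1/2$ on $\Gamma_{0}$. By the Lebesgue density theorem, almost every point of $\Gamma_{0}$ is then the centre of a ball $Q$, of radius less than $\kappa/8$, exactly half of which is occupied by $\Gamma$. Lemma \ref{local} gives $m(Q)\leq C\nu(4Q)$ for each of these. Applying Vitali's lemma to the balls $4Q$, we find that $m(\Gamma_{0})\leq C\varepsilon^{2}$, which is false for small $\varepsilon$. Hence $\theta(x_{1})>1/2$ for some $x_{1}\in\Gamma_{0}$.

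Let $r$ be the largest number in $(0,3/4]$ for which $Q_{1}=\overline{B(x_{1},r)}$ lies in $K$. Then $r\geq 1/(2N)$, and $\theta>1/2$ on $Q_{1}$ by connectedness. Covering $Q_{1}$ by at most $C$ balls of radius $\kappa/8$ with centres in $Q_{1}$, we deduce from Lemma \ref{local} that $\int_{Q_{1}}\E\,dm\leq C\varepsilon^{2}$.

We choose $a$ so that $V$ has mean value $0$ on $Q_{1}$. Poincar\'{e}'s inequality gives $\int_{Q_{1}}|V|^{2}dm\leq C\varepsilon^{2}$. Since $V$ is $N$-Lipschitz, it follows that
\[
|V|\leq C\varepsilon^{2/(N+2)}\leq\eta/4<1/100\quad\text{on }Q_{1}.
\]
Thus $|x_{1}-a|\leq 0.06$, and $|\nabla\phi|\leq 0.82<7/8$ on $Q_{1}$. The maximality of $r$ now forces $r=3/4$, and so $\overline{B(a,2/3)}\subset Q_{1}$. \qed

\subsection{Estimates up to the boundary}\label{bdry}

We translate so that $a=0$, and write $\delta(x)=1-|x|$ and $\hat{x}=x/|x|$. Let $\sigma$ be surface area measure on $\partial B$. The compact set
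\[
F=\{y\in\overline{B}:|V(y)|\geq\eta\delta(y)\}
\]
contains $\partial B$, and does not meet $\overline{B(2/3)}$ by Lemma \ref{centre}. We define
\[
\tau(\xi)=\max\Big\{\varepsilon,\ \max_{y\in F}\big(\delta(y)-|\xi-\hat{y}|\big)\Big\}\qquad(\xi\in\partial B).
\]
This function is $1$-Lipschitz, $\varepsilon\leq\tau\leq 1/3$, and $\delta(y)\leq\tau(\hat{y})$ for all $y\in F$. We will work on the sawtooth region
\[
S=\{r\xi:\xi\in\partial B,\ 0\leq r\leq r(\xi)\},\qquad\text{where }r(\xi)=1-(1-\gamma)\tau(\xi).
\]

\medskip\noindent\textit{Step 1. We have $|V|\leq\delta/2$ on $S$, and}
\begin{equation}\label{step1}
\int_{S}(\delta\,\E+|V|^{2})\,dm\leq C\varepsilon^{2}.
\end{equation}
Lemma \ref{centre} deals with $B(1/2)$, so let $x\in S$ with $|x|\geq 1/2$. We abbreviate $\delta(x)$ to $\delta$, and note that $\tau(\hat{x})\leq(1+2\gamma)\delta$. Let $x'=x-10\gamma\delta\hat{x}$ and $Q'=B(x',\gamma\delta)$. If $y\in\overline{Q'}$, then $|\hat{y}-\hat{x}|\leq 2\gamma\delta/|x'|\leq 5\gamma\delta$, and so
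\[
\tau(\hat{y})\leq(1+7\gamma)\delta<(1+9\gamma)\delta\leq\delta(y)\leq 2\delta.
\]
Thus $y\notin F$, and we conclude that $|V|\leq\gamma\delta/4$ on $\overline{Q'}$.

This has two consequences. First, $|V(x)|\leq 11N\gamma\delta\leq\delta/2$, whence $d(x)\geq\delta/2$. Secondly, if $|z-x'|<\gamma\delta/2$, then $\phi(y)-z\cdot y$ has positive outward normal derivative on $\partial Q'$, and so has a critical point in $Q'$. Hence $\nabla\phi(Q')\supset\frac{1}{2}Q'$, and the area formula and Lemma \ref{jac} yield
\[
m(Q'\cap\Gamma)\geq\int_{Q'}J\,dm\geq 2^{-N}m(Q').
\]
The ball $Q_{x}=B(x,\kappa\delta/2)=B(x,11\gamma\delta)$ contains $Q'$. Lemma \ref{local} therefore applies to it with $\theta\geq 22^{-N}$, and gives
\[
\delta(x)\int_{Q_{x}}\E\,dm\leq C\nu(4Q_{x}).
\]
By Vitali's lemma, $S\setminus B(1/2)$ is covered by balls $Q_{x_{j}}$ such that the balls $\frac{1}{5}Q_{x_{j}}$ are disjoint. On $4Q_{x}$ the function $\delta(\cdot)$ is within a factor $2$ of $\delta(x)$, so no point lies in more than $C$ of the balls $4Q_{x_{j}}$. Summation gives $\int_{S}\delta\,\E\,dm\leq C\varepsilon^{2}$.

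Finally, let $H=DV=D^{2}\phi-I$. For almost every $\xi$, the Cauchy--Schwarz inequality shows that
\[
|V(r\xi)|^{2}\leq 2|V(r_{0}\xi)|^{2}+2\log\frac{1}{1-r}\int_{1/4}^{r(\xi)}(1-\rho)|H(\rho\xi)|^{2}d\rho
\]
whenever $1/4\leq r_{0}\leq 1/2\leq r\leq r(\xi)$. We integrate over $r_{0}$, $r$ and $\xi$, and use Lemma \ref{centre}, to complete the proof of (\ref{step1}).

\medskip\noindent\textit{Step 2. An integration by parts.} Let $t(x)=\delta(x)/\tau(\hat{x})$ and
\[
\zeta=\min\left\{1,\frac{(t-1+\gamma)^{+}}{2\gamma}\right\},\qquad\zeta(0)=1.
\]
Then $\zeta$ is Lipschitz, is supported in $S$, and equals $1$ on $B(1/2)$. Almost everywhere on $\{|t-1|<\gamma\}$ we have
\begin{equation}\label{zeta}
-x\cdot\nabla\zeta=\frac{|x|}{2\gamma\tau(\hat{x})}\qquad\text{and}\qquad|\nabla\zeta|\leq\frac{C}{\tau(\hat{x})},
\end{equation}
and $\nabla\zeta=0$ almost everywhere else. Thus $|\nabla\zeta|\leq C(-x\cdot\nabla\zeta)$ and $\delta|\nabla\zeta|\leq C$ on $B$. We claim that
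\begin{equation}\label{T}
T:=\int\zeta\,(-x\cdot\nabla\zeta)\,|V|^{2}dm\leq C\varepsilon^{2}.
\end{equation}

Let $Y=HV-(\mathrm{tr}H)V$. Since $V$ is a Lipschitz gradient field, mollification shows that $\mathrm{div}Y=|H|^{2}-(\mathrm{tr}H)^{2}$ in the sense of distributions. We test this against $\zeta^{2}\psi$, where $\psi(x)=(1-|x|^{2})/2\leq\delta(x)$, and use the identity
\[
\int\zeta^{2}\,x\cdot HV\,dm=\frac{1}{2}\int\zeta^{2}\,x\cdot\nabla|V|^{2}dm=T-\frac{N}{2}\int\zeta^{2}|V|^{2}dm.
\]
The result is
\begin{align*}
T={}&\frac{N}{2}\int\zeta^{2}|V|^{2}dm+\int\zeta^{2}\psi\left(|H|^{2}-(\mathrm{tr}H)^{2}\right)dm\\
&+\int\zeta^{2}(\mathrm{tr}H)\,x\cdot V\,dm+2\int\zeta\psi\,\nabla\zeta\cdot Y\,dm.
\end{align*}
The first two terms are at most $C\varepsilon^{2}$, by (\ref{step1}). So is the third, because $|V|\leq\delta/2$ on $S$, and $|\mathrm{tr}H|\leq N\chi_{\R^{N}\setminus\Gamma}\leq N\E$ almost everywhere. The last term is at most
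\[
C\left(\int\zeta|\nabla\zeta||V|^{2}dm\right)^{1/2}\left(\int\zeta\delta^{2}|\nabla\zeta||H|^{2}dm\right)^{1/2}\leq CT^{1/2}\varepsilon.
\]
Since $T$ is finite, (\ref{T}) follows.

\medskip\noindent\textit{Step 3. We have $\sigma(\{\tau>s\})\leq C\varepsilon^{2}/s^{2}$ for all $s\geq\varepsilon$.} If $\tau(\xi)>s$, then $\tau(\xi)=\delta(y)-|\xi-\hat{y}|$ for some $y\in F$. It follows that $\delta(y)>s$ and $\xi\in B(\hat{y},\delta(y))$. Also,
\[
\delta(y)\leq\tau(\hat{y})\leq\tau(\xi)+|\xi-\hat{y}|=\delta(y),
\]
so $t(y)=1$.

Let $\beta=\eta/(2N)$ and $P_{y}=B(y,\beta\delta(y))$. If $x\in P_{y}$, then $|V(x)|\geq\eta\delta(y)/2$, and $|\hat{x}-\hat{y}|\leq 3\beta\delta(y)$ because $|y|\geq 2/3$. Hence $|t(x)-1|\leq 5\beta\leq\gamma/2$, and so $\zeta(x)\geq 1/4$. By (\ref{zeta}), the contribution of $P_{y}$ to $T$ is at least $\delta(y)^{N+1}/C$.

Vitali's lemma provides such points $y_{j}$ for which the balls $B(\hat{y}_{j},\delta(y_{j}))$ are disjoint and their fivefold dilates cover $\{\tau>s\}$. The balls $P_{y_{j}}$ are then disjoint too, since their radial projections onto $\partial B$ are. Therefore
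\[
\sigma(\{\tau>s\})\leq C\sum_{j}\delta(y_{j})^{N-1}\leq\frac{C}{s^{2}}\sum_{j}\delta(y_{j})^{N+1}\leq\frac{CT}{s^{2}}\leq\frac{C\varepsilon^{2}}{s^{2}}.
\]

\medskip
We can now finish the proof of Proposition \ref{geo}. By Step 3,
\[
m(B\setminus S)\leq\int_{\partial B}\tau\,d\sigma\leq\varepsilon\sigma(\partial B)+C\int_{\varepsilon}^{\infty}\frac{\varepsilon^{2}}{s^{2}}\,ds\leq C\varepsilon.
\]
Since $\delta\geq\varepsilon/2$ on $S$, we see from (\ref{step1}) that $m(S\setminus\Gamma)\leq C\varepsilon$. As $\Gamma\subset\Omega$, it follows that $m(B\setminus\Omega)\leq C\varepsilon$.

\subsection{Completion of the proof}

We drop the normalization $c=1$ and assume instead that $r_{\Omega}=1$, so that $c\leq 1$. Let $\omega=m(B)$ and
\[
h(t)=m(\{x\in\Omega:|\nabla u|<t\})-\omega t^{N}\quad(0\leq t\leq 1),\qquad D=\int_{0}^{1}h(t)\,dt.
\]
By (\ref{exact}), $h$ is nonnegative and increasing on $[0,c]$, and $\int_{0}^{c}h=\nu(\R^{N})$. On $[c,1]$ we have $h(t)=\omega(1-t^{N})$, by Proposition \ref{props}(iv). Hence
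\begin{equation}\label{D}
\nu(\R^{N})+\frac{\omega}{2}(1-c)^{2}\leq D\leq h(c)\leq N\omega(1-c).
\end{equation}

Replacing $\Omega$ by $c^{-1}\Omega$ and $u(x)$ by $c^{-2}u(cx)$ makes the Lipschitz constant equal to $1$, and multiplies the mass of $\nu$ by $c^{-N-1}$. Proposition \ref{geo} therefore gives
\[
\inf_{a}m(B(a,c)\setminus\Omega)\leq Cc^{(N-1)/2}\nu(\R^{N})^{1/2}\leq C\sqrt{D}.
\]
Also, $m(B\setminus B(c))\leq C\sqrt{D}$ by (\ref{D}). Since $m(\Omega\,\triangle\,B(a,1))=2m(B(a,1)\setminus\Omega)$, we conclude that
\begin{equation}\label{AD}
\A(\Omega)^{2}\leq CD.
\end{equation}

When $p=\infty$, inequality (\ref{stabineq}) follows from (\ref{AD}) and the bound $c\leq 1-D/(N\omega)$ in (\ref{D}). Now let $p<\infty$. Since $\int_{B}|x|^{p}dm=N\omega/(N+p)$, we have
\[
\Lambda:=\frac{\int_{\Omega}|\nabla u|^{p}dm}{\int_{B}|x|^{p}dm}=1-\frac{N+p}{N\omega}\int_{0}^{1}pt^{p-1}h(t)\,dt.
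\]
Let $s=p(1-c)$, and suppose first that $s\leq 1$, so that $c^{p-1}\geq 1/e$. Both $pt^{p-1}$ and $h$ increase on $[0,c]$, so Chebyshev's integral inequality gives $\int_{0}^{c}pt^{p-1}h\geq c^{p-1}\int_{0}^{c}h$. On $[c,1]$ we have $pt^{p-1}\geq c^{p-1}$. Hence $\Lambda\leq 1-pD/(eN\omega)$. If instead $s>1$, we discard the integral over $[0,c]$ and find that
\[
\Lambda\leq c^{p}\left(1+\frac{p}{N}(1-c^{N})\right)\leq e^{-s}(1+s)\leq e^{-s/4}.
\]
In view of (\ref{D}), both cases yield
\[
\Lambda^{1/p}\leq e^{-D/(4N\omega)}\leq 1-\frac{D}{8N\omega}.
\]
Together with (\ref{AD}), this proves Theorem \ref{stab} for bounded sets. For unbounded $\Omega$ we pass to the limit as in \S\ref{ineq}, using Fatou's lemma and the fact that $\A(\Omega_{k})\to\A(\Omega)$.

\section{Sharpness of the exponent}\label{sharp}

Ellipsoids show that the exponent $2$ in Theorem \ref{stab} and Corollary \ref{cor} is best possible, even if all divergence-free fields are admitted as approximants.

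\bigskip

\noindent\textbf{Example.} Let $\varepsilon\geq 0$ be small, let $A=\mathrm{diag}(e^{\varepsilon},e^{-\varepsilon},1,\dots,1)$, and let $E=A^{-1}B$. Then $r_{E}=1$. As $E$ is convex and symmetric, $m(E\cap B(a,1))$ is largest when $a=0$, and so $\A(E)\geq\varepsilon/C$. We claim that every field $X\in C^{1}(E)$ with $\mathrm{div}X=N$ satisfies
\begin{equation}\label{low}
\Vert X\Vert_{L^{p}(E)}\geq(1-C_{N,p}\,\varepsilon^{2})\Vert x\Vert_{L^{p}(B)}\qquad(1\leq p\leq\infty).
\end{equation}
The case $\varepsilon=0$ also confirms that balls give equality in (\ref{conj}).

We note that $|A^{\pm 1}\xi|=1\pm\varepsilon g(\xi)+O(\varepsilon^{2})$ on $\partial B$, where $g(\xi)=\xi_{1}^{2}-\xi_{2}^{2}$ has mean value $0$. Suppose first that $p>1$, and let $q<\infty$ be the dual exponent. The field $y\mapsto AX(A^{-1}y)$ has divergence $N$ on $B$. Writing $\langle\cdot\rangle$ for the mean over $\xi\in\partial B$, we thus have
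\[
r=\langle X(rA^{-1}\xi)\cdot A\xi\rangle\leq\langle|X(rA^{-1}\xi)|^{p}\rangle^{1/p}\langle|A\xi|^{q}\rangle^{1/q}\qquad(0<r<1),
\]
with the usual interpretation when $p=\infty$. The last factor is $1+O(\varepsilon^{2})$, and (\ref{low}) follows on taking norms in $r$.

If $p=1$, let $w(x)=\mathrm{dist}(x,\R^{N}\setminus E)$. Integration by parts against $(w-s)^{+}$, where $s\to 0+$, gives $N\int w\,dm\leq\Vert X\Vert_{L^{1}(E)}$. For $0<|x|<1$ we have
\begin{align*}
w(x)&\geq\min_{\xi\in\partial B}\left(|A^{-1}\xi|-x\cdot\xi\right)\\
&\geq 1-|x|-\varepsilon g(\hat{x})+\min_{\xi\in\partial B}\left(\frac{|x|}{2}|\xi-\hat{x}|^{2}-2\varepsilon|\xi-\hat{x}|\right)-C\varepsilon^{2}\\
&\geq 1-|x|-\varepsilon g(\hat{x})-C\varepsilon^{2}/|x|.
\end{align*}
Since $N\int_{B}(1-|x|)\,dm=\int_{B}|x|\,dm$, integration over $B$ again gives (\ref{low}).

\begin{thebibliography}{99}

\bibitem{Al} H. Alexander, Projections of polynomial hulls, \textit{J. Funct. Anal.} 13 (1973), 13--19.

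\bibitem{BDV} L. Brasco, G. De Philippis and B. Velichkov, Faber--Krahn inequalities in sharp quantitative form, \textit{Duke Math. J.} 164 (2015), 1777--1831.

\bibitem{Ca} X. Cabr\'{e}, Elliptic PDE's in probability and geometry: symmetry and regularity of solutions, \textit{Discrete Contin. Dyn. Syst.} 20 (2008), 425--457.

\bibitem{CGPRS} E. Cinti, F. Glaudo, A. Pratelli, X. Ros-Oton and J. Serra, Sharp quantitative stability for isoperimetric inequalities with homogeneous weights, \textit{Trans. Amer. Math. Soc.} 375 (2022); arXiv:2006.13867.

\bibitem{DJK} B. E. J. Dahlberg, D. S. Jerison and C. E. Kenig, Area integral estimates for elliptic differential operators with non-smooth coefficients, \textit{Ark. Mat.} 22 (1984), 97--108.

\bibitem{EG} L. C. Evans and R. F. Gariepy, \textit{Measure theory and fine properties of functions}, CRC Press, 1992.

\bibitem{FS} A. Fathi and A. Siconolfi, Existence of $C^{1}$ critical subsolutions of the Hamilton--Jacobi equation, \textit{Invent. Math.} 155 (2004), 363--388.

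\bibitem{FiMP} A. Figalli, F. Maggi and A. Pratelli, A mass transportation approach to quantitative isoperimetric inequalities, \textit{Invent. Math.} 182 (2010), 167--211.

\bibitem{FMP} N. Fusco, F. Maggi and A. Pratelli, The sharp quantitative isoperimetric inequality, \textit{Ann. of Math.} 168 (2008), 941--980.

\bibitem{FZ} N. Fusco and Y. R.-Y. Zhang, A quantitative form of Faber--Krahn inequality, \textit{Calc. Var. Partial Differential Equations} 56 (2017).

\bibitem{Ga} G. P. Galdi, \textit{An introduction to the mathematical theory of the Navier--Stokes equations}, 2nd ed., Springer, 2011.

\bibitem{GGS1} S. J. Gardiner, M. Ghergu and T. Sj\"{o}din, Analytic content and the isoperimetric inequality in higher dimensions, \textit{J. Funct. Anal.} 275 (2018); arXiv:1703.09922.

\bibitem{GGS2} S. J. Gardiner, M. Ghergu and T. Sj\"{o}din, Isoperimetric inequalities for Bergman analytic content, \textit{Indiana Univ. Math. J.} 69 (2020); arXiv:1901.05868.

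\bibitem{GT} D. Gilbarg and N. S. Trudinger, \textit{Elliptic partial differential equations of second order}, Springer, 2001.

\bibitem{GuK} Z. Guadarrama and D. Khavinson, Approximating $\overline{z}$ in Hardy and Bergman norms, \textit{Contemp. Math.} 454 (2008), 43--61.

\bibitem{GMR} A. Guerra, J. M. Machado and J. P. G. Ramos, On the effective sharp stability of the Faber--Krahn inequality, arXiv:2609.07772.

\bibitem{GK} B. Gustafsson and D. Khavinson, On approximation by harmonic vector fields, \textit{Houston J. Math.} 20 (1994), 75--92.

\bibitem{Hy} R. Hynd, The eigenvalue problem of singular ergodic control, \textit{Comm. Pure Appl. Math.} 65 (2012); arXiv:1102.1110.

\bibitem{Kh} D. Khavinson, Annihilating measures of the algebra $R(X)$, \textit{J. Funct. Anal.} 58 (1984), 175--193.

\bibitem{Ta} G. Talenti, Elliptic equations and rearrangements, \textit{Ann. Scuola Norm. Sup. Pisa Cl. Sci.} (4) 3 (1976), 697--718.

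\end{thebibliography}

\end{document}
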